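# The growth rate of the generalized Erdős–Ginzburg–Ziv constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s_k(n,d)$ be the least $N$ such that every sequence of $N$ elements of $\mathbb Z_n^d$ has a zero-sum subsequence of length exactly $kn$. We prove that the exponential growth rate of $s_k(n,d)$ in $d$ is $\Theta(1/k)$, with constants independent of $n$ and $k$. This matches the lower bound of Bitz, Griffith and He up to a constant factor in the exponent. When $n$ is a prime power, we prove that $s_k(n,d)=kn\cdot 2^{\Theta(d/k)}$ uniformly in all three parameters.

## 1. Introduction

For $n\ge2$ and $k,d\ge1$, the number $s_k(n,d)$, usually written $\mathsf s_{kn}(\mathbb Z_n^d)$, is the *generalized Erdős–Ginzburg–Ziv constant*. Equivalently, it is the least $N$ such that among any $N$ points of $\mathbb Z^d$ there are $kn$ whose centroid lies in $\frac1k\mathbb Z^d$. Logarithms are to base 2.

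### Previous results

**The case $k=1$.** This is the classical Erdős–Ginzburg–Ziv problem. Alon and Dubiner [1] proved $s_1(n,d)\le (Cd\log d)^dn$. After progress by Zakharov [18] and by Sauermann and Zakharov [13], Han and Zhang [7, Theorem 1.1] recently proved that $s_1(n,d)\le 4^dn$ for all $n$ and $d$. Removing zero-sums one at a time gives
$$s_k(n,d)\le (4^d+k-1)n. \tag{1}$$

**The case $k\ge d$.** Let $q$ be a power of a prime $p$. Improving a result of Kubertin [10], He [9] proved that $s_k(q,d)\le (k+5d)q$ when $k\ge d$ and $p\ge 7d/2$.

**The case $n=2$.** Sidorenko [15] proved that $s_k(2,d)=O_k(2^{d/k})$. Pigeonhole arguments of this kind work with the order $n^d$ of the group, so the exponent they give grows with $n$.

**Lower bounds.** Bitz, Griffith and He [3] proved that
$$s_k(n,d)>\frac{kn}{4}\Big(1+\frac1{ek+1}+o(1)\Big)^d .$$
The base was improved by Geneson [6] for $k>2$ and by Bhowmick [2] for $k=2$.

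Thus the known lower bounds have base $1+\Theta(1/k)$. To my knowledge, the best upper bound on the base that is valid for all $n$ was the value $4$ from (1), however large $k$ is.

### New results

We show that the lower bound has the right shape.

**Theorem 1.** *Let $n\ge2$ and $k,d\ge1$.*

*(a) For every $n$,*
$$s_k(n,d)\le 2^{808\max(1,\,d/k)}\,k^2n\log n .$$

*(b) There is an absolute constant $C$ such that, if $n$ is a prime power, then*
$$s_k(n,d)\le C^{d/k}\,kn .$$

Section 5 records a uniform version of the known lower bounds:
$$s_k(n,d)\ge 1.02^{\,d/k}\,kn. \tag{2}$$

**Corollary 2.** *For all $n\ge 2$ and $k\ge1$,*
$$\frac{\log 1.02}{k}\le\liminf_{d\to\infty}\frac{\log s_k(n,d)}d\le\limsup_{d\to\infty}\frac{\log s_k(n,d)}d\le\frac{808}k .$$
*Moreover, $s_k(n,d)=kn\cdot2^{\Theta(d/k)}$ with absolute implied constants whenever $n$ is a prime power or $d\ge k\log(2k\log n)$.*

Part (b) also gives $s_k(q,d)=O_\varepsilon(kq)$ for all $k\ge\varepsilon d$ and all prime powers $q$. So the linear behaviour found by Kubertin and He persists far below $k=d$, with no condition on the prime. The upper bounds apply to every abelian group of exponent $n$ and rank $d$, since such a group embeds in $\mathbb Z_n^d$.

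The constants have not been optimized, and the theorem improves on (1) only for large $k$.

### Method

Like Sauermann [12], we use the slice rank method [4, 14] for a *non-diagonal* tensor. Both arguments also involve random sampling.

For large primes $p$, the slice rank bound for the equation $z_1+\dots+z_{kp}=0$ has exponent of order $(\log k)/k$, and it is tight for the multicoloured problem [11]. To remove the logarithm, we let each variable of the tensor be a $k$-tuple of terms, ranging over a random grid. A grid of side $t$ has $t^k$ points, so $t=2^{O(d/k)}$ suffices to beat a rank of $2^{O(d)}$.

Our use of $2q-1$ blocks whose moments match those of a common base point parallels the argument of Han and Zhang [7] for $k=1$. Here the blocks overlap in the base point, and a solution may replace any subset of its $k$ coordinates. A $p$-adic argument controls how many are replaced.

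The result for prime powers tolerates an additional polynomial constraint. In Section 4 we construct a low-degree polynomial supported on sets that can be replicated many times, and use it to pass to arbitrary $n$.

### Conventions

We lift residues to non-negative integers, so a sequence is a family $(a_v)_{v\in S}$ in $\mathbb Z_{\ge0}^d$. For a set or tuple $T$ of indices, $\sigma(T)$ is the sum of the corresponding terms. Appending zero coordinates shows that $s_k(n,d)$ is non-decreasing in $d$.

A *polynomial of degree at most $\Delta$* on a finite set $B$ is a function
$$P(T)=\sum_{U\subseteq T}c_U\qquad(T\subseteq B),$$
where the $c_U$ are integers and $c_U=0$ for $|U|>\Delta$.

We write $\nu$ for the $p$-adic valuation, and $\mathbb Z_{(p)}$ for the ring of rationals whose denominator is prime to $p$.

## 2. Zero-sums modulo a prime power

**Proposition 3.** *Let $q$ be a power of a prime $p$. Let $d\ge k$, where $k=1$ or $k\ge16$. Let $(a_v)_{v\in B}$ be a sequence with $|B|\ge 2^{350d/k}kq$. Let $P$ be a polynomial on $B$ of degree at most $kq/24$ with $P(\emptyset)=1$.*

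*Then for at least $k/2$ values of $\ell\in\{1,\dots,k\}$ there is a set $T\subseteq B$ with*
$$|T|=\ell q,\qquad \sigma(T)\equiv0\pmod q,\qquad P(T)\ne0 .$$

Throughout this section, put
$$M=2q-1,\qquad h=\lceil k/48\rceil,\qquad t=\lceil 2^{347d/k}\rceil .$$
Let $m$ be the number of $\alpha\in\mathbb Z_{\ge0}^d$ with $\alpha_1+\dots+\alpha_d<48d$. Then $m\le\binom{49d}{d}\le(49e)^d$. Also $\binom kh\le(48e)^h$. Since $d\ge k$,
$$\Big(2\binom kh m\Big)^{1/h}\le 96e\,(49e)^{48d/k}\le 2^{8.1+338.8d/k}\le t. \tag{3}$$

### 2.1 Sampling grids

**Lemma 4.** *There are distinct $x_1,\dots,x_k\in B$ and pairwise disjoint $(t-1)$-element sets $V_{ij}\subseteq B\setminus\{x_1,\dots,x_k\}$, for $i\in[M]$ and $j\in[k]$, with the following property. Put*
$$x=(x_1,\dots,x_k),\qquad \Omega_i=\prod_{j=1}^k\big(V_{ij}\cup\{x_j\}\big).$$
*For each $i$ there is a function $w_i:\Omega_i\to\mathbb Z_{(p)}$ with $w_i(x)=1$ such that*
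$$\sum_{y\in\Omega_i}w_i(y)f(y)\,g(\sigma(y))=0 \tag{4}$$
*whenever $f:\Omega_i\to\mathbb Q$ depends on at most $k-h$ coordinates and $g\in\mathbb Q[z_1,\dots,z_d]$ has degree less than $48d$.*

*Proof.* Consider any grid $\Gamma=W_1\times\dots\times W_k$ with $W_j\subseteq B$ and $|W_j|=t$. The functions $f(y)g(\sigma(y))$ in question are spanned over $\mathbb Q$ by the integer-valued functions
$$y\mapsto \mathbf 1[y_j=u_j\text{ for all }j\in I]\cdot\sigma(y)^\alpha ,$$
where $|I|=k-h$, $u_j\in W_j$, and $\alpha_1+\dots+\alpha_d<48d$. By (3), the number of functions in this list is
$$R=\binom kh t^{k-h}m\le t^k/2 .$$
Let $\phi(y)\in\mathbb Z^R$ list their values at $y$. Call $y$ *redundant in $\Gamma$* if $\phi(y)$ is a $\mathbb Z_{(p)}$-linear combination of the vectors $\phi(y')$ with $y'\in\Gamma\setminus\{y\}$.

The $\mathbb Z_{(p)}$-module $\Lambda$ generated by all the $\phi(y)$ is free of rank at most $R$. Choose at most $R$ of these vectors whose images span $\Lambda/p\Lambda$. By Nakayama's lemma they generate $\Lambda$. Every point not chosen is therefore redundant. So at least half of the points of $\Gamma$ are redundant.

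Now choose the $x_j$ and the sets $V_{ij}$ uniformly at random, subject to disjointness, for $i\in[2M]$ and $j\in[k]$. There is room because
$$k+2Mk(t-1)\le4qkt\le|B|.$$
Fix $i$. Conditional on the grid $\Omega_i$, the point $x$ is uniformly distributed in $\Omega_i$. Hence $x$ is redundant in $\Omega_i$ with probability at least $1/2$.

For some outcome, $x$ is therefore redundant in at least $M$ of the $2M$ grids. Keep $M$ such grids. The linear relation witnessing redundancy in $\Omega_i$ gives $w_i$. ∎

### 2.2 The slice decomposition

Let $\Omega=\Omega_1\times\dots\times\Omega_M$. Its elements are $M\times k$ arrays $y=(y_{ij})$ with rows $y_i\in\Omega_i$. Define
$$w(y)=\prod_{i=1}^Mw_i(y_i),\qquad \Sigma(y)=\sigma(x)+\sum_{i=1}^M\sigma(y_i).$$
A function $F:\Omega\to\mathbb Q$ has *order at most $A$* if it is a linear combination of functions that each depend on at most $A$ entries of the array. Bounds on the order add under multiplication.

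**Lemma 5.** *Suppose that $F$ has order at most $A$, that $g\in\mathbb Q[z_1,\dots,z_d]$ has degree at most $E$, and that*
$$\frac{A}{k-h+1}+\frac{E}{48d}<M .$$
*Then $\sum_{y\in\Omega}w(y)F(y)g(\Sigma(y))=0$.*

*Proof.* Expand $F(y)g(\Sigma(y))$ as a linear combination of products $\prod_i f_i(y_i)g_i(\sigma(y_i))$. Here $f_i$ depends on $A_i$ coordinates and $g_i$ is a monomial of degree $E_i$, where $\sum A_i\le A$ and $\sum E_i\le E$.

In each product, at most $A/(k-h+1)$ rows have $A_i>k-h$, and at most $E/(48d)$ rows have $E_i\ge48d$. So some row has neither property. The sum of the product against $w$ factorizes over the rows, and the factor of that row vanishes by (4). ∎

### 2.3 A congruence

Put $\varphi=q-q/p$. For integers $z\ge0$, Newton's formula gives
$$\mathbf 1[q\mid z]=\sum_{\alpha\ge0}\gamma_\alpha\binom z\alpha,\qquad \gamma_\alpha=\sum_{i\equiv0\ (\mathrm{mod}\ q)}(-1)^{\alpha-i}\binom\alpha i . \tag{5}$$
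The next lemma is Weisman's congruence [16]; see also Wilson [17]. We include a proof.

**Lemma 6.** *If $\gamma_\alpha\neq0$, then $\alpha\le q-1+\varphi\,\nu(\gamma_\alpha)$.*

*Proof.* The integer $\gamma_\alpha$ is the constant coefficient of $(X-1)^\alpha$ in $\mathbb Z[X]/(X^q-1)$. In this ring, put $Y=X^{q/p}$ and let $\mathfrak a$ be the ideal $(p,Y-1)$. Then $(X-1)^{q/p}\in\mathfrak a$.

Expanding $1=(1+(Y-1))^p$ shows that $(Y-1)^p\in p\mathfrak a$. Hence $\mathfrak a^p\subseteq p\mathfrak a$, and by induction $\mathfrak a^{1+\lambda(p-1)}\subseteq p^\lambda\mathfrak a$ for all $\lambda\ge0$.

So $p^\lambda\mid\gamma_\alpha$ whenever $\alpha\ge q/p+\lambda\varphi$. Taking $\lambda=\nu(\gamma_\alpha)+1$ shows that $\alpha<q+\varphi\,\nu(\gamma_\alpha)$. ∎

### 2.4 Proof of Proposition 3

For $y\in\Omega$, define
$$T(y)=\{y_{ij}:y_{ij}\ne x_j\},\qquad n_j(y)=|\{i:y_{ij}\neq x_j\}|,\qquad \ell(y)=|\{j:n_j(y)=q\}| .$$
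The sets $V_{ij}$ are disjoint, so $|T(y)|=\sum_jn_j(y)$ and
$$\Sigma(y)=\sigma(T(y))+\sum_{j=1}^k\big(2q-n_j(y)\big)a_{x_j}.$$

Let $\chi(y)=1$ if $q$ divides every $n_j(y)$ and every coordinate of $\Sigma(y)$, and let $\chi(y)=0$ otherwise. Since $n_j(y)\le 2q-1$, the condition $\chi(y)=1$ forces $n_j(y)\in\{0,q\}$. Therefore
$$\chi(y)=1\quad\Longrightarrow\quad |T(y)|=\ell(y)q\ \text{ and }\ \sigma(T(y))\equiv0\pmod q .$$
Exactly one array has $\chi(y)=1$ and $\ell(y)=0$, namely the array whose rows all equal $x$. For this array, $w(y)P(T(y))=1$.

Let $L$ be the set of non-zero values of $\ell(y)$ over the arrays with $\chi(y)P(T(y))\ne0$. It suffices to prove that $|L|\ge k/2$.

For $0\le r\le k$, put
$$\mu_r=\sum_{y\in\Omega}w(y)\,P(T(y))\,\chi(y)\binom{\ell(y)}r\ \in\ \mathbb Z_{(p)} .$$

**Step 1: divisibility of $\mu_r$.** We claim that
$$\nu(\mu_r)\ge\frac p{p-1}\Big(k-r-\frac k8\Big). \tag{6}$$
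Start from the identity
$$\chi(y)\binom{\ell(y)}r=\sum_{\substack{I\subseteq[k]\\|I|=r}}\ \prod_{j\in I}\mathbf 1[n_j=q]\ \prod_{j\notin I}\mathbf 1[q\mid n_j]\ \prod_{c=1}^d\mathbf 1[q\mid\Sigma_c].$$
Expand each divisibility indicator by (5). The expansions are finite, because $n_j$ and $\Sigma_c$ are non-negative and bounded on $\Omega$.

This writes $\mu_r$ as a finite sum of terms
$$\gamma\sum_{y\in\Omega}w(y)F(y)g(\Sigma(y)), \tag{7}$$
where $\gamma=\prod_{j\notin I}\gamma_{\alpha_j}\prod_c\gamma_{\beta_c}$ and
$$F(y)=P(T(y))\prod_{j\in I}\mathbf 1[n_j=q]\prod_{j\notin I}\binom{n_j}{\alpha_j},\qquad g(z)=\prod_{c=1}^d\binom{z_c}{\beta_c}.$$
The sum over $y$ in (7) lies in $\mathbb Z_{(p)}$. Consider a non-zero term (7), and put $\lambda=\nu(\gamma)$. Since $q/\varphi=p/(p-1)$, it suffices to show that
$$\varphi\lambda\ge(k-r-k/8)q.$$
We may assume that $\varphi\lambda\le kq$.

The factors of $F$ have the following orders.

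- $P(T(y))$ has order at most $kq/24$, because each condition $v\in T(y)$ depends on at most one entry.
- $\mathbf 1[n_j=q]$ has order at most $M$, because it depends on one column.
- $\binom{n_j}{\alpha_j}$ has order at most $\alpha_j$.

By Lemma 6, $F$ therefore has order at most
$$A=\frac{kq}{24}+rM+(k-r)(q-1)+\varphi\lambda=\frac{kq}{24}+kM-(k-r)q+\varphi\lambda .$$
By the same lemma and $k\le d$, we have $\deg g\le d(q-1)+\varphi\lambda\le2dq$.

The term is non-zero, so Lemma 5 gives $A/(k-h+1)+q/24\ge M$. Hence
$$A\ge kM-(h-1)M-\frac{kq}{24}\ge kM-\frac{2kq}{24},$$
where we used $h-1\le k/48$ and $M\le2q$. Comparing with the formula for $A$ gives $\varphi\lambda\ge(k-r)q-kq/8$. This proves (6).

**Step 2: many lengths occur.** Let $Q(z)=\prod_{l\in L}(l-z)$. A polynomial with integer coefficients is an integer combination of falling factorials. So
$$Q(z)=\sum_{r=0}^{|L|}Q_r\,r!\binom zr\qquad\text{with }Q_r\in\mathbb Z .$$
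By the definition of $L$, only the array whose rows all equal $x$ contributes to the middle sum in
$$\sum_{r=0}^{|L|}Q_r\,r!\,\mu_r=\sum_{y\in\Omega}w(y)P(T(y))\chi(y)Q(\ell(y))=Q(0).$$
Since $Q(0)=\prod_{l\in L}l$ divides $k!$, some $r\le|L|$ satisfies $\nu(r!\,\mu_r)\le\nu(k!)$. For this $r$, the theorems of Legendre and Kummer give
$$\nu(\mu_r)\le\nu\big((k-r)!\big)+\nu\Big(\binom kr\Big)\le\frac{k-r}{p-1}+\log k .$$
Combining this with (6) yields
$$k-r\le\frac p{p-1}\cdot\frac k8+\log k\le\frac k4+\log k\le\frac k2 .$$
The last inequality holds because $k=1$ or $k\ge16$. Thus $|L|\ge r\ge k/2$. ∎

Two applications of the proposition give the exact length $kq$.

**Corollary 7.** *Let $(B,P)$ and $(B',P')$ both satisfy the hypotheses of Proposition 3, with $B\cap B'=\emptyset$. Then there are $T\subseteq B$ and $T'\subseteq B'$ with*
$$|T\cup T'|=kq,\qquad\sigma(T\cup T')\equiv0\pmod q,\qquad P(T)P'(T')\ne0 .$$

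*Proof.* Let $L$ and $L'$ be the two sets of attainable values of $\ell$, now including the value $0$, which is attained by the empty set. Then $L$ and $k-L'$ are subsets of $\{0,\dots,k\}$, each of size at least $k/2+1$. So they intersect. ∎

## 3. Small $k$, and the proof of Theorem 1(b)

For $k\le15$ and every $n$, (1) gives
$$s_k(n,d)\le4^dkn\le2^{30d/k}kn .$$
So both parts of Theorem 1 hold for $k\le15$.

This is our only use of [7], and it affects only the constants. Indeed, Proposition 3 with $k=1$ and the standard induction on prime factors [1] give $s_1(n,d)\le2^{351d}n$.

Now let $n=q$ be a prime power. For $16\le k\le d$, Corollary 7 with $P=P'=1$ gives
$$s_k(q,d)\le2\lceil2^{350d/k}kq\rceil\le 2^{352d/k}kq .$$
By monotonicity in $d$, it follows that for all $k$ and $d$,
$$s_k(q,d)\le2^{352\max(1,\,d/k)}kq. \tag{8}$$
This proves (b) when $k\le d$.

If $k>d$, write $k$ as a sum of integers $k_i$ with $d\le k_i<2d$. By (8), $s_{k_i}(q,d)\le C_0dq$, where $C_0=2^{353}$. From a sequence of length $kq+C_0dq$ we can therefore remove zero-sums of the lengths $k_iq$ one after another. Hence
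$$s_k(q,d)\le kq\,(1+C_0d/k)\le e^{C_0d/k}\,kq .$$
This completes the proof of (b). ∎

## 4. Arbitrary moduli: proof of Theorem 1(a)

Let $q$ be a prime power dividing $n$. Suppose that a set of size $kq$ has sum $0$ modulo $q$. Suppose also that we can find $n/q$ disjoint sets, each with that size and with the same sum modulo $n$ as the original set. Their union is then a zero-sum modulo $n$ of length $kn$. We use the polynomial in Proposition 3 to guarantee that these copies exist.

### 4.1 A polynomial supported on movable sets

Fix a sequence $(a_v)_{v\in S}$ and a positive integer $D$. Two subsets of $S$ are *equivalent* if they have the same size and the same sum modulo $n$.

Call $U\subseteq S$ *movable* if, for every $X\subseteq S$ with $|X|\le D-|U|$, some set equivalent to $U$ is disjoint from $X$. This depends only on the equivalence class of $U$. The empty set is movable.

For each class of non-movable sets $U$, fix a set of size at most $D-|U|$ that meets every member of the class. Denote it by $X(U)$.

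Define integers $c_U$ recursively by $c_\emptyset=1$ and, for $U\neq\emptyset$,
$$c_U=\begin{cases}0&\text{if $U$ is movable},\\[2pt] -\sum_{U'\subsetneq U}c_{U'}&\text{otherwise.}\end{cases}$$
Put $P_0(T)=\sum_{U\subseteq T}c_U$. Then $P_0(\emptyset)=1$, and $P_0$ vanishes on every non-movable set.

The next lemma shows that $P_0$ has few monomials. The count at the end of its proof is modelled on the Erdős–Rado sunflower argument [5].

**Lemma 8.** *For each $j\ge1$, at most $n^d(2D)^j$ sets $U$ of size $j$ have $c_U\ne0$.*

*Proof.* Let $U\neq\emptyset$ and $c_U\ne0$. Then $U$ is not movable. Put $Z=U\cap X(U)$.

We claim that no set $W$ with $Z\subseteq W\subseteq U$ is movable. The set $X(U)\cup(U\setminus W)$ has size at most $D-|W|$. If $W$ were movable, some $W'$ equivalent to $W$ would avoid this set. Then $W'\cup(U\setminus W)$ would be equivalent to $U$ and disjoint from $X(U)$, a contradiction.

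So $P_0$ vanishes on all these sets $W$, and
$$0=\sum_{Z\subseteq W\subseteq U}(-1)^{|U\setminus W|}P_0(W)=\sum_{U'\subseteq U}c_{U'}\sum_{Z\cup U'\subseteq W\subseteq U}(-1)^{|U\setminus W|}=\sum_{Y\subseteq Z}c_{U\setminus Y}.$$
Since $c_U\neq0$, there is a non-empty $Y\subseteq U\cap X(U)$ with $c_{U\setminus Y}\ne0$.

Repeating this step gives a chain
$$U=U_0\supsetneq U_1\supsetneq\dots\supsetneq U_r=\emptyset,\qquad U_i\setminus U_{i+1}\subseteq X(U_i).$$
Encode $U$, of given size $j$, by the following data:

- its sum modulo $n$, with at most $n^d$ possibilities;
- the sizes of the successive differences $U_i\setminus U_{i+1}$, with at most $2^j$ possibilities;
- the position of each element of $U_i\setminus U_{i+1}$ within $X(U_i)$, in a fixed ordering of $S$, with at most $D^j$ possibilities in total.

The size and sum of $U_i$ determine $X(U_i)$. The data then determine $U_i\setminus U_{i+1}$, and hence the size and sum of $U_{i+1}$. So the data determine $U$. ∎

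A random restriction now removes all monomials of high degree.

**Lemma 9.** *Let $b,\Delta\ge1$ be integers, and let $0<\rho\le1/2$ satisfy $n^d\rho^\Delta\le1$. Then every $S'\subseteq S$ with $|S'|\ge2Db/\rho$ contains a $b$-element set on which $P_0$ has degree at most $\Delta$.*

*Proof.* Choose a $b$-element subset of $S'$ uniformly at random. It contains a given $j$-element set with probability at most $(b/|S'|)^j$. By Lemma 8, the expected number of its subsets $U$ with $|U|>\Delta$ and $c_U\ne0$ is at most
$$\sum_{\Delta<j\le b}n^d\rho^j<n^d\rho^\Delta\le1 .$$
So some choice contains no such subset. ∎

### 4.2 Completing the proof

By Section 3 and monotonicity in $d$, we may assume that $16\le k\le d$.

Let $q$ be the largest prime power dividing $n$. Then $n$ divides $\operatorname{lcm}(1,\dots,q)$, which is less than $3^q$ by a theorem of Hanson [8]. So $\log n\le2q$.

**Parameters.** Put
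$$K=\lceil2^{350d/k}\rceil,\qquad\Delta=\min\big(\lceil k\log n\rceil,\lfloor kq/24\rfloor\big),\qquad u=\Big\lfloor\frac{kq}{24\Delta}\Big\rfloor,$$
$$b=48\Delta K,\qquad D=kn+b,\qquad\rho=2^{-96d/k}.$$
Since $kq\ge32$, we have $\lfloor kq/24\rfloor\ge kq/48$. Therefore
$$\frac{k\log n}{96}\le\Delta\le2k\log n,\qquad n^d\rho^\Delta\le1 .$$
Also $u\ge1$, so $u\ge kq/(48\Delta)$. This gives
$$u\Delta\le kq/24,\qquad Kkq\le ub\le2Kkq .$$
In particular, $b\le2Kkn$ and $D\le3Kkn$. Using also $b\le96Kk\log n$ and $K\le2^{351d/k}$, we obtain
$$2ub+\frac{2Db}\rho\le580\,K^2\,2^{96d/k}\,k^2n\log n\le2^{808d/k}k^2n\log n. \tag{9}$$

**A zero-sum modulo $q$ made of movable pieces.** Let $|S|\ge2^{808d/k}k^2n\log n$. By (9), we can apply Lemma 9 repeatedly to find pairwise disjoint $b$-element sets $B_1,\dots,B_{2u}\subseteq S$, on each of which $P_0$ has degree at most $\Delta$. Put
$$B=B_1\cup\dots\cup B_u,\qquad P(T)=\prod_{i=1}^uP_0(T\cap B_i).$$
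Define $B'$ and $P'$ in the same way from $B_{u+1},\dots,B_{2u}$.

The sets $B$ and $B'$ have size $ub\ge Kkq$. The polynomials $P$ and $P'$ have degree at most $u\Delta\le kq/24$ and take the value $1$ at $\emptyset$. So Corollary 7 gives a set $J\subseteq B\cup B'$ with
$$|J|=kq,\qquad\sigma(J)\equiv0\pmod q,\qquad P_0(J\cap B_i)\ne0\ \text{ for all }i\in[2u].$$
Each piece $J_i=J\cap B_i$ is therefore movable.

**Replication.** For every $i$, choose $n/q$ sets equivalent to $J_i$. Choose them one at a time, each disjoint from all sets chosen earlier. This is possible because the number of indices already used never exceeds
$$(n/q)|J|=kn=D-b\le D-|J_i| .$$
The union of the chosen sets has size $kn$. Its sum is congruent modulo $n$ to $(n/q)\sigma(J)$, which is $0$ modulo $n$. This proves (a). ∎

## 5. The lower bound

For completeness we prove (2), using a standard example and the random construction of [3].

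First take $kn-1$ zeros together with $n-1$ copies of each standard basis vector. This sequence has no zero-sum of length $kn$, so
$$s_k(n,d)\ge kn+d(n-1)\ge kn\Big(1+\frac d{2k}\Big).$$
This gives (2) when $d/k\le41$.

Next take $N$ random vectors in $\{0,1\}^d$, with each entry equal to $1$ independently with probability $1/(8k)$. Let $\xi$ be the sum of a fixed coordinate over a fixed set of $kn$ of these vectors. Since $n\ge2$,
$$\Pr[n\mid\xi]\le\Pr[\xi=0]+\Pr[\xi\ge n]\le e^{-n/8}+(e/8)^n\le\big(e^{-1/4}+(e/8)^2\big)^{n/2}<0.95^n .$$
So the expected number of zero-sums of length $kn$ is at most $(eN/(kn))^{kn}\,0.95^{nd}$. This is less than $1$ when $N\le (kn/e)\,1.05^{d/k}$. Hence
$$s_k(n,d)>(kn/e)\,1.05^{d/k},$$
which gives (2) when $d/k\ge41$.

Corollary 2 now follows from (2) and Theorem 1. ∎

**What remains open.** I have not removed the extra factor $k\log n$ in Theorem 1(a) when $n$ is not a prime power. It does not affect the growth rate in $d$. The best constant in the exponent is unknown even for $k=1$.
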